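\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Sharp Hardy inequalities]{A necessary and sufficient geometric condition for the sharp Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all open subsets of $\R^{n+1}$ on which the $L^p$ Hardy inequality holds with the constant $(\frac{p-1}{p})^p$ for every $p>1$. No regularity is assumed. The condition is pointwise: the distance from a boundary point to the cut locus must not exceed the life span of an explicit first order ordinary differential equation built from the principal curvatures at that point. More generally, we prove that the Hardy constant of every proper open set converges as $p\to\infty$, and we compute the limit from the same data. As an application, we find the optimal negative lower bound on the mean curvature, in terms of the cut distance, which implies the sharp inequalities.
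\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, let $\Omega$ be a non-empty proper open subset of $\R^{n+1}$, and put $\delta(x)=\operatorname{dist}(x,\R^{n+1}\setminus\Omega)$. For $p>1$, the Hardy constant of $\Omega$ is
\[
\mu_p(\Omega):=\inf_{0\ne f\in C_0^\infty(\Omega)}
\frac{\int_\Omega|\nabla f|^p\,dx}{\int_\Omega|f/\delta|^p\,dx}.
\]
It is at most $(\frac{p-1}p)^p$ as soon as $\partial\Omega$ has a $C^2$ portion, see \cite{MMP}. For this reason
\begin{equation}\label{sharp}
\int_\Omega|\nabla f|^p\,dx\ge\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|f|^p}{\delta^p}\,dx,
\qquad f\in C_0^\infty(\Omega),
\end{equation}
is called the \emph{sharp} Hardy inequality.

Inequality \eqref{sharp} holds for all $p>1$ on convex domains \cite{MS,MMP}. Barbatis, Filippas and Tertikas \cite{BFT} showed that it is enough for $\delta$ to be superharmonic. Lewis, Li and Li \cite{LLL} asked for a general criterion for \eqref{sharp}. They proved that a $C^2$ domain has superharmonic distance function exactly when it is weakly mean convex, so that \eqref{sharp} holds for all $p>1$ on such domains. See also Psaradakis \cite{P}.

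Mean convexity is not necessary. For $p=2$, inequality \eqref{sharp} also holds on spherical shells when $n\ge2$ \cite{MMP}, on some non-convex sectors \cite{D,BT}, and on the unbounded domains studied by Gkikas \cite{G}. Avkhadiev \cite{Av2,Av3} proved it, for $p\le 2$, on domains with exterior balls that are large compared with the interior radius. We refer to \cite{B} for a survey. As far as we know, no geometric condition has been shown to be both necessary and sufficient.

In this paper we give such a condition for the validity of \eqref{sharp} in the whole range $p>1$. To state it, we introduce the inner normal bundle and the cut distance,
\begin{align*}
\N&:=\{(y,\eta)\in\partial\Omega\times\mathbb S^n:\ \delta(y+t\eta)=t\ \text{ for some }t>0\},\\
\bar\rho(y,\eta)&:=\sup\{t>0:\ \delta(y+t\eta)=t\}\in(0,\infty].
\end{align*}
At $\Hn$-almost every point of $\N$ there are principal curvatures
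\[
\kappa=(\kappa_1,\dots,\kappa_n),\qquad -\infty\le\kappa_i\le1/\bar\rho,
\]
see Section \ref{geometry}. We write $H=\sum_i\kappa_i$. When $\partial\Omega$ is $C^2$, we may identify $\N$ with $\partial\Omega$, and the $\kappa_i$ are the usual principal curvatures, equal to $1$ for the unit ball. The value $-\infty$ occurs, for instance, at re-entrant edges.

\begin{defi}\label{defT}
For $\kappa\in\R^n$, consider the problem
\begin{equation}\label{ode}
(tz)'+e^{-z}=1+\sum_{i=1}^n\frac{t\kappa_i}{1-t\kappa_i},
\qquad z(t)=O(t)\ \text{ as }t\to0^+,
\end{equation}
on the interval of those $t>0$ for which all the numbers $1-t\kappa_i$ are positive. It has a unique maximal solution (Lemma \ref{lifespan}). We denote its interval of existence by $(0,T(\kappa))$. If some $\kappa_i$ equals $-\infty$, we put $T(\kappa)=0$.
\end{defi}

Our first main result is the following.

\begin{theo}[Equivalence Theorem]\label{main}
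For every non-empty open set $\Omega\subsetneq\R^{n+1}$, the following are equivalent.
\begin{enumerate}
\item[(a)] Inequality \eqref{sharp} holds for every $p>1$.
\item[(b)] Inequality \eqref{sharp} holds for a sequence of exponents $p_j\to\infty$.
\item[(c)] $\bar\rho\le T(\kappa)$ at $\Hn$-almost every point of $\N$.
\end{enumerate}
\end{theo}

Condition (c) is automatically satisfied where $H\ge0$, so Theorem \ref{main} contains the Hardy inequality of \cite{LLL}. It also tells exactly how much negative mean curvature is allowed. Put $\tau_n:=T(-\frac1n,\dots,-\frac1n)$.

\begin{coro}\label{meancurv}
We have $1\le\tau_{n+1}\le\tau_n\le\tau_1<3$. If
\begin{equation}\label{Hcond}
H\ge-\tau_n/\bar\rho\qquad\text{almost everywhere on }\N,
\end{equation}
then \eqref{sharp} holds for every $p>1$, and $\tau_n$ cannot be replaced by a larger number. In the plane, condition \eqref{Hcond} is also necessary.
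\end{coro}

Theorem \ref{main} is a special case of a result about all open sets, including those on which \eqref{sharp} fails. Below, $t\kappa_i/(1-t\kappa_i)$ is read as $-1$ when $\kappa_i=-\infty$.

\begin{defi}\label{defalpha}
Let $0<\ell\le\infty$ and $-\infty\le\kappa_i\le1/\ell$. We denote by $\alpha(\kappa,\ell)$ the least real number $\alpha$ for which the inequality
\begin{equation}\label{super}
(tz)'+e^{-z}\le\alpha+\sum_{i=1}^n\frac{t\kappa_i}{1-t\kappa_i}\qquad\text{a.e. in }(0,\ell)
\end{equation}
has a locally Lipschitz solution $z$ which is bounded above near $t=0$. We put
\[
\alpha(\Omega):=\operatorname*{ess\,sup}_{\N}\ \alpha(\kappa,\bar\rho).
\]
\end{defi}

We will see that this least number exists and that $1\le\alpha(\Omega)\le n+1$. One may think of $\alpha(\Omega)$ as the codimension of the boundary seen by Hardy's inequality. It equals $k$ for the complement of a plane of codimension $k$, but it need not be an integer.

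\begin{theo}\label{limit}
Let $\Omega\subsetneq\R^{n+1}$ be a non-empty open set. Then
\begin{equation}\label{limitformula}
\lim_{p\to\infty}\mu_p(\Omega)=e^{-\alpha(\Omega)}.
\end{equation}
Moreover, let $k=1$, or let $k\ge2$ be a real number. Then
\begin{equation}\label{codim}
\int_\Omega|\nabla f|^p\,dx\ge\Big(\frac{p-k}{p}\Big)^p\int_\Omega\frac{|f|^p}{\delta^p}\,dx,
\qquad f\in C_0^\infty(\Omega),
\end{equation}
holds for every $p>k$ if and only if $\alpha(\Omega)\le k$.
\end{theo}

For $k=n+1$ there is no condition. We then recover the Hardy inequality on arbitrary open sets for $p>n+1$, due to J.~L.~Lewis \cite{L} and, with this constant, to Avkhadiev \cite{Av1}. For intermediate $k$, the sufficient condition of \cite{BFT} is $\delta\Delta\delta\le k-1$, which corresponds to the choice $z=0$ in \eqref{super}.

\begin{rema}
We do not characterize the sets on which \eqref{sharp} holds for one fixed exponent. Example~5 in Section \ref{examples} shows that, for $p=2$, no condition on the values taken by $(\kappa,\bar\rho)$ can do so. We also leave open whether the second part of Theorem \ref{limit} holds for $1<k<2$. Formula \eqref{limitformula} has no such restriction.
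\end{rema}

The key observation is that the cost of tangential derivatives disappears as $p\to\infty$. In the limit, Hardy's inequality becomes
\begin{equation}\label{PK}
\int_\Omega e^{\Phi+\delta\nabla\delta\cdot\nabla\Phi}\,dx\ge\mu\int_\Omega e^{\Phi}\,dx .
\end{equation}
On a half-line this is the P\'olya--Knopp inequality, which is classically obtained from Hardy's inequality in the same way, see \cite{HLP}. We show that \eqref{PK} can be localized to almost every normal ray, however irregular the boundary and the cut locus are. We then show that the inequality on a ray implies the inequalities for all finite $p$. This last step uses Riccati inequalities, as in Beesack \cite{Be}. Integration along normal rays is a standard way to obtain sufficient conditions for \eqref{sharp}. What is new here is the converse.

Section \ref{geometry} contains the facts about the distance function that we need. Section \ref{ray} treats a single ray. The main theorems are proved in Section \ref{proofs} and Corollary \ref{meancurv} in Section \ref{curvature}. Examples are given in Section \ref{examples}.

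\section{The distance function and the normal bundle}\label{geometry}

The function $\delta$ is $1$-Lipschitz. If it is differentiable at $x\in\Omega$, then $x$ has a unique nearest point $y_x\in\partial\Omega$, and $\delta\nabla\delta(x)=x-y_x$. If $(y,\eta)\in\N$ and $0<t<\bar\rho(y,\eta)$, then $\delta(y+t\eta)=t$ and $y$ is the only boundary point nearest to $y+t\eta$.

We use the Steiner formula of Hug, Last and Weil \cite[Theorem 2.1 and Corollary 2.5]{HLW} for the closed set $\R^{n+1}\setminus\Omega$; see also \cite{HS}. Their generalized principal curvatures are the negatives of ours.

\begin{theo}[\cite{HLW}]\label{steiner}
The set $\N$ is a Borel set of $\sigma$-finite $\Hn$ measure, and $\bar\rho$ is a Borel function. The generalized principal curvatures $\kappa_i\in[-\infty,1/\bar\rho]$ are defined $\Hn$-almost everywhere on $\N$ and are measurable. For every Borel function $F\ge0$,
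\begin{equation}\label{steinerformula}
\int_\Omega F\,dx=\int_{\N}\int_0^{\bar\rho}F(y+t\eta)\,J(t)\,dt\,d\Hn(y,\eta),
\qquad J(t)=\prod_{i=1}^n\frac{1-t\kappa_i}{\sqrt{1+\kappa_i^2}},
\end{equation}
where a factor with $\kappa_i=-\infty$ is read as $t$.
\end{theo}

For a $C^2$ boundary this is the change of variables to normal coordinates.

The next lemma is what allows us to localize. It says that the distance to a compact family of normal segments cannot decrease quickly along any normal ray. The bound \eqref{federer} in its proof is a form of Federer's estimate for the nearest point map \cite{F}.

\begin{lemm}\label{tube}
Let $0<b<\ell<\infty$, and let $K\subset\N$ be a non-empty compact set on which $\bar\rho\ge\ell$. Put
\[
E:=\{y+t\eta:\ (y,\eta)\in K,\ 0\le t\le b\},\qquad d:=\operatorname{dist}(\cdot,E).
\]
Then
\begin{equation}\label{tubeest}
\delta\,\nabla\delta\cdot\nabla d\ge-\frac{2\ell}{\ell-b}\,d\qquad\text{a.e. in }\Omega.
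\end{equation}
\end{lemm}

\begin{proof}
The set $E$ is compact, and $\nabla d=0$ almost everywhere on $E$. Let $x\in\Omega\setminus E$ be a point where $\delta$ and $d$ are differentiable. Let $x'=y+t\eta$, with $(y,\eta)\in K$ and $0\le t\le b$, be the point of $E$ nearest to $x$. Then $\nabla d(x)=(x-x')/d$. Put $a=y_x-y$.

The open ball of radius $\ell$ centered at $y+\ell\eta$ lies in $\Omega$, so it does not contain $y_x$. This gives $2\eta\cdot a\le|a|^2/\ell$. Since $|x-y_x|\le|x-y|$, we have
\[
|a|^2\le2(x-y)\cdot a=2(x-x')\cdot a+2t\,\eta\cdot a\le2d\,|a|+\frac b\ell|a|^2 .
\]
Hence
\begin{equation}\label{federer}
|a|\le\frac{2\ell}{\ell-b}\,d.
\end{equation}
If $t>0$, then $x'-s\eta\in E$ for small $s>0$, and the minimality of $x'$ gives $\eta\cdot(x-x')\ge0$. So $t\,\eta\cdot\nabla d\ge0$ in all cases. Finally, $\delta\nabla\delta=x-y_x=(x-x')+t\eta-a$, and therefore
\[
\delta\,\nabla\delta\cdot\nabla d\ge d-|a| .
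\]
Now apply \eqref{federer}.
\end{proof}

\section{Inequalities on a single ray}\label{ray}

In this section we fix $\ell\in(0,\infty]$ and $\kappa_i\in[-\infty,1/\ell]$. Let $m$ be the number of indices with $\kappa_i=-\infty$, let $J$ be as in \eqref{steinerformula}, and put
\[
\beta(t):=\frac{tJ'(t)}{J(t)}=-\sum_{i=1}^n\frac{t\kappa_i}{1-t\kappa_i},\qquad 0<t<\ell .
\]
The function $J$ is $t^m$ times a polynomial which is positive on $[0,\ell)$. By inspecting each term of $\beta$ we see that
\begin{equation}\label{betafacts}
\beta\le n,\qquad \beta(t)=m+O(t)\ \text{ as }t\to0,\qquad \beta(t)/t\ \text{ is nonincreasing}.
\end{equation}
The right side of \eqref{super} is $\alpha-\beta$. We call a function $z$ as in Definition \ref{defalpha} an \emph{$\alpha$-supersolution}.

\subsection{The limiting inequality}

\begin{lemm}\label{equiv}
For $\alpha\in\R$, the following are equivalent.
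\begin{enumerate}
\item[(i)] There is an $\alpha$-supersolution on $(0,\ell)$.
\item[(ii)] For every $b\in(0,\ell)$ and every $\phi\in C^1[0,b]$,
\begin{equation}\label{PKray}
\int_0^be^{\phi+t\phi'}J\,dt\ge e^{-\alpha}\int_0^be^{\phi}J\,dt .
\end{equation}
\end{enumerate}
If they hold, then $\alpha\ge1+m$, and there is an $\alpha$-supersolution with $z\le z_\alpha$ on $(0,\ell)$. Here $z_\alpha$ is the non-negative root of $z+e^{-z}=\alpha$.
\end{lemm}

\begin{proof}
Put $\zeta=\alpha+t\phi'$. We have $(tJe^{\phi+z})'=Je^{\phi+z}(1+\beta+t\phi'+tz')$, and so
\begin{equation}\label{identity}
\begin{aligned}
Je^\phi(e^{\zeta}-1)=(tJe^{\phi+z})'&+Je^\phi\big[e^\zeta-e^z(1+\zeta-z)\big]\\
&+Je^{\phi+z}\big[\alpha-\beta-(tz)'-e^{-z}\big].
\end{aligned}
\end{equation}
The first bracket is non-negative by convexity, and it vanishes when $\zeta=z$.

Assume (i). Then the second bracket is also non-negative. Integrate \eqref{identity} over $(a,b)$ and let $a\to0$. The boundary term at $a$ tends to zero because $z$ is bounded above near $0$, and the one at $b$ is positive. This proves (ii).

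Assume (ii). Since $\int_0^\e J\,dt/(\e J(\e))\to1/(m+1)$, for all small $\e>0$ we have
\begin{equation}\label{start}
(e^\alpha-1)\int_0^\e J\,dt<\e J(\e)e^\alpha .
\end{equation}
Let $z_\e$ solve $(tz)'+e^{-z}=\alpha-\beta$ with $z_\e(\e)=\alpha$, and let $[\e,t_*)\subset(0,\ell)$ be its maximal interval of existence to the right. Integrating the equation gives
\begin{equation}\label{upper}
z_\e(t)\le\alpha+\frac1t\int_0^t|\beta|\,ds .
\end{equation}

We claim that $t_*=\ell$. If not, then by \eqref{upper} the function $z_\e$ is unbounded below near $t_*$. Define $\phi=0$ on $[0,\e]$ and $t\phi'=z_\e-\alpha$ on $[\e,t_*)$. This function is $C^1$, and it is bounded above by \eqref{upper}. With $z=z_\e$, both brackets in \eqref{identity} vanish on $(\e,t_*)$. Thus for $\e<b<t_*$,
\[
\int_0^bJe^\phi(e^{\alpha+t\phi'}-1)\,dt
=(e^\alpha-1)\int_0^\e J\,dt-\e J(\e)e^\alpha+bJ(b)e^{\phi(b)+z_\e(b)} .
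\]
By \eqref{start}, this is negative for a suitable $b$ close to $t_*$. This contradicts \eqref{PKray} and proves the claim.

The functions $w_\e=e^{z_\e}$ solve
\[
tw'=(\alpha-\beta)w-w\log w-1 .
\]
By \eqref{upper} they are bounded, and hence Lipschitz, on compact subsets of $(0,\ell)$, uniformly in $\e$. Along a sequence $\e\to0$ they converge locally uniformly to a $C^1$ solution $w\ge0$ on $(0,\ell)$, where $0\log0=0$. At a zero of $w$ we would have $tw'=-1$, which is impossible for a non-negative function. So $z=\log w$ is a solution, and it is bounded above near $0$ by \eqref{upper}. This proves (i).

Now let $z$ be any $\alpha$-supersolution. Since $z+e^{-z}\ge1$, we have $tz'\le\alpha-\beta-1$. If $\alpha<1+m$, then $tz'\le-c<0$ near $0$, so $z\to+\infty$ as $t\to0$. This is excluded, and so $\alpha\ge1+m$.

Finally, suppose that $z(t_1)>z_\alpha$ and $\beta(t_1)\ge0$ at some point $t_1$. By \eqref{betafacts}, $\beta\ge0$ on $(0,t_1]$, and so $tz'\le\alpha-z-e^{-z}$ there. The right side is negative and decreasing in $z$ for $z>z_\alpha$. Going backwards from $t_1$, we find that $z\ge z(t_1)$ and $tz'\le-c<0$ on all of $(0,t_1]$. Again $z\to+\infty$, which is excluded. Hence $\beta<0$ on the set $\{z>z_\alpha\}$, and on that set the constant $z_\alpha$ satisfies \eqref{super}. It follows that $\min(z,z_\alpha)$ is an $\alpha$-supersolution.
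\end{proof}

By (ii), the admissible $\alpha$ form a closed half-line, so $\alpha(\kappa,\ell)$ is well defined. Taking $z=0$ gives
\begin{equation}\label{bounds}
1+m\le\alpha(\kappa,\ell)\le1+\sup_{(0,\ell)}\beta\le n+1 .
\end{equation}
By approximation, it is enough to check (ii) for rational $b$ and for polynomials $\phi$ with rational coefficients. In particular, $\alpha(\kappa,\bar\rho)$ is measurable on $\N$.

\begin{lemm}\label{lifespan}
For $\kappa\in\R^n$, problem \eqref{ode} has a unique maximal solution. For all $(\kappa,\ell)$ as in Definition \ref{defalpha}, we have $\alpha(\kappa,\ell)=1$ if and only if $\ell\le T(\kappa)$.
\end{lemm}

\begin{proof}
If $m\ge1$, then $\alpha(\kappa,\ell)\ge2$ and $T(\kappa)=0$. So let $m=0$, and put $g(z)=z+e^{-z}-1$. The equation in \eqref{ode} reads $tz'=-\beta-g(z)$, where $\beta=O(t)$ and $g(z)=O(z^2)$. For small $t_0$, the map
\[
z\mapsto-\int_0^t\big(\beta+g(z)\big)\,\frac{ds}{s}
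\]
is a contraction on any fixed, sufficiently large ball for the norm $\sup_{(0,t_0]}|z|/t$. This gives a unique solution near $0$. We continue it to the maximal solution $z_0$ on $(0,T)$, where $T=T(\kappa)$.

If $\ell\le T$, then $z_0$ is a $1$-supersolution on $(0,\ell)$.

Conversely, let $z$ be a $1$-supersolution on $(0,\ell)$. We first show that $z(t_1)\le z_0(t_1)$ for every $t_1<\min(\ell,T)$. Put $v=z-z_0$. Both $z$ and $z_0$ are bounded above on $(0,t_1]$, and $g''=e^{-z}$. So there is $c>0$ such that
\[
tv'\le g(z_0)-g(z)\le-g'(z_0)v-cv^2\qquad\text{a.e. in }(0,t_1].
\]
Since $g'(z_0)=O(t)$, the function $P(t)=\exp\int_0^tg'(z_0)\,ds/s$ lies between two positive constants on $(0,t_1]$. Thus $V=Pv$ satisfies $tV'\le-c'V^2$ with $c'>0$. If $V(t_1)>0$, this forces $V\to+\infty$ as $t\to0$, whereas $v$ is bounded above. Hence $z\le z_0$.

If $T<\ell$, then $z_0$ is bounded below near $T$ by the function $z$. It is also bounded above there, because $(tz_0)'\le1-\beta$. This contradicts the maximality of $T$.
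\end{proof}

\subsection{Finite exponents}

For $w>0$ and $p>\alpha\ge1$, put
\begin{align*}
G(w)&:=w\log w-w+1=\int_1^w(w-s)\,\frac{ds}s,\\
G_{p,\alpha}(w)&:=(p-\alpha)\Big(\frac{w^{p'}}{p'}+\frac1p-w\Big)
=\frac{p-\alpha}{p-1}\int_1^w(w-s)\,s^{\frac1{p-1}}\,\frac{ds}s,
\end{align*}
where $p'=p/(p-1)$. In terms of $w=e^z$, inequality \eqref{super} reads
\begin{equation}\label{superw}
\frac{t(Jw)'}{J}\le(\alpha-1)w-G(w).
\end{equation}

\begin{lemm}\label{riccati}
Let $p>\alpha\ge1$. Suppose that $w>0$ is locally Lipschitz on $(0,\ell)$ and that
\begin{equation}\label{superp}
\frac{t(Jw)'}{J}\le(\alpha-1)w-G_{p,\alpha}(w)\qquad\text{a.e.}
\end{equation}
Then every $f\in C^1[0,\ell)$ which vanishes near $0$ satisfies
\begin{equation}\label{hardyray}
\int_0^\ell|f'|^pJ\,dt\ge\Big(\frac{p-\alpha}p\Big)^p\int_0^\ell\frac{|f|^p}{t^p}J\,dt .
\end{equation}
\end{lemm}

\begin{proof}
Put $\theta=1-\alpha/p$ and $W=\theta^{p-1}t^{1-p}w$. By Young's inequality,
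\[
(JW|f|^p)'\le J|f'|^p+\big[(JW)'+(p-1)JW^{p'}\big]|f|^p .
\]
Using $p\theta=p-\alpha$, we compute
\begin{align*}
(JW)'+(p-1)JW^{p'}
&=\frac{\theta^{p-1}J}{t^p}\Big[\frac{t(Jw)'}J-(p-1)w+(p-1)\theta w^{p'}\Big]\\
&=\frac{\theta^{p-1}J}{t^p}\Big[\frac{t(Jw)'}J-(\alpha-1)w+G_{p,\alpha}(w)-\theta\Big]
\le-\frac{\theta^pJ}{t^p}.
\end{align*}
Integrate over $(0,b)$, use that $JW|f|^p\ge0$ at $b$, and let $b\to\ell$.
\end{proof}

\begin{lemm}\label{compare}
If $p>\alpha\ge1$ and $0<w\le e^{2(\alpha-1)}$, then $G_{p,\alpha}(w)\le G(w)$.
\end{lemm}

\begin{proof}
For $w\le1$ this is clear from the integral formulas, since $s^{1/(p-1)}\le1$ on $[w,1]$ and $p-\alpha\le p-1$.

Let $L=\log w\in(0,2(\alpha-1)]$. Put $\e=1/(p-1)$ and $u=\e(\alpha-1)\in(0,1)$. On $[0,L]$ the function $w-e^x$ is decreasing and $e^{\e x}$ is increasing. By Chebyshev's inequality,
\[
G_{p,\alpha}(w)=(1-u)\int_0^L(w-e^x)e^{\e x}\,dx\le(1-u)\,\frac{e^{\e L}-1}{\e L}\,G(w).
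\]
Since $\e L\le2u$ and $2^j\le(j+1)!$, we have
\[
\frac{e^{\e L}-1}{\e L}\le\sum_{j\ge0}\frac{(2u)^j}{(j+1)!}\le\frac1{1-u}.\qedhere
\]
\end{proof}

\begin{prop}\label{finitep}
Suppose that $\alpha(\kappa,\ell)\le\alpha$.
\begin{enumerate}
\item If $\alpha=1$ or $\alpha\ge2$, then \eqref{hardyray} holds for every $p>\alpha$.
\item For every $\alpha'>\alpha$ there is $p_0$, depending only on $\alpha$ and $\alpha'$, such that \eqref{hardyray} holds with $\alpha'$ in place of $\alpha$ for all $p\ge p_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{equiv} gives a solution of \eqref{superw} with $0<w\le e^{z_\alpha}$.

(1) We have $z_1=0$, and $z_\alpha\le\alpha\le2(\alpha-1)$ when $\alpha\ge2$. So Lemma \ref{compare} turns \eqref{superw} into \eqref{superp}, and Lemma \ref{riccati} applies.

(2) On $(0,1]$ we have $G_{p,\alpha'}\le G$. On $[1,e^\alpha]$ we have $G_{p,\alpha'}\to G$ uniformly as $p\to\infty$. Hence, for large $p$,
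\[
G_{p,\alpha'}(w)\le G(w)+(\alpha'-\alpha)w\qquad\text{for }0<w\le e^\alpha .
\]
So \eqref{superw} implies \eqref{superp} with $\alpha'$ in place of $\alpha$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Let $\mathcal C$ be the class of locally Lipschitz functions $\Phi$ on $\Omega$ such that $\delta|\nabla\Phi|\in L^\infty(\Omega)$ and $e^\Phi\in L^1(\Omega)$. Let $\mu_\infty(\Omega)$ be the largest constant $\mu$ for which \eqref{PK} holds for all $\Phi\in\mathcal C$.

\begin{lemm}\label{stepA}
We have $\limsup_{p\to\infty}\mu_p(\Omega)\le\mu_\infty(\Omega)$.
\end{lemm}

\begin{proof}
Let $\Phi\in\mathcal C$ with $\delta|\nabla\Phi|\le C$, and put $f=\delta e^{\Phi/p}$. Then
\[
\frac{f^p}{\delta^p}=e^\Phi,\qquad
|\nabla f|^p=e^\Phi\Big|\nabla\delta+\frac{\delta\nabla\Phi}{p}\Big|^p\le e^{\Phi+C}.
\]
In particular, $f/\delta$ and $\nabla f$ belong to $L^p(\Omega)$.

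We check that $f$ may be used in Hardy's inequality. Fix $y_0\in\partial\Omega$ and a smooth function $\chi$ with $0\le\chi\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The functions
\[
\chi_i(x)=\chi(i\delta(x))\big(1-\chi(|x-y_0|/i)\big)
\]
have compact support in $\Omega$, and they equal $1$ on any compact subset of $\Omega$ when $i$ is large. Since $\delta\le|x-y_0|$, the functions $\delta|\nabla\chi_i|$ are uniformly bounded. By mollification, Hardy's inequality holds for the Lipschitz function $\chi_if$. Letting $i\to\infty$ and using dominated convergence, we obtain
\[
\mu_p(\Omega)\int_\Omega e^\Phi\,dx\le\int_\Omega e^\Phi\Big|\nabla\delta+\frac{\delta\nabla\Phi}{p}\Big|^p\,dx .
\]
Since $|\nabla\delta|=1$ almost everywhere, the last integrand tends to $e^{\Phi+\delta\nabla\delta\cdot\nabla\Phi}$ as $p\to\infty$. A second application of dominated convergence completes the proof.
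\end{proof}

We now localize \eqref{PK} to the normal rays.

\begin{prop}\label{stepB}
We have $\mu_\infty(\Omega)\le e^{-\alpha(\Omega)}$.
\end{prop}

\begin{proof}
Suppose that \eqref{PK} holds on $\mathcal C$ for some $\mu>0$. Let $b,\ell,K,E,d$ be as in Lemma \ref{tube}. Let $\phi\in C^1[0,b]$, extended by the constant $\phi(b)$ on $[b,\infty)$. For $j\ge1$, put
\[
\Phi_j:=\phi(\delta)-(n+2)\log(1+jd).
\]
We have $\delta\le b+d$, so $\delta|\nabla\Phi_j|$ is bounded for each $j$. Also,
\[
e^{\Phi_j}\le C(1+d)^{-n-2},
\]
with $C$ independent of $j$. The right side is integrable because $E$ is compact. Hence $\Phi_j\in\mathcal C$. By \eqref{tubeest},
\[
\delta\,\nabla\delta\cdot\nabla\Phi_j
=\delta\phi'(\delta)-\frac{(n+2)j}{1+jd}\,\delta\,\nabla\delta\cdot\nabla d
\le b\max|\phi'|+\frac{2(n+2)\ell}{\ell-b}
\]
almost everywhere, and this bound is independent of $j$.

So both integrands in \eqref{PK}, with $\Phi=\Phi_j$, are dominated by a fixed integrable function. Outside $E$ they tend to zero as $j\to\infty$. Almost everywhere on $E\cap\Omega$ we have $d=0$ and $\nabla d=0$. Therefore
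\begin{equation}\label{onE}
\int_{E\cap\Omega}\big(e^{\phi(\delta)+\delta\phi'(\delta)}-\mu e^{\phi(\delta)}\big)\,dx\ge0 .
\end{equation}

Let $(y,\eta)\in\N$ and $0<t<\bar\rho(y,\eta)$. By uniqueness of the nearest boundary point, $y+t\eta$ lies in $E$ if and only if $(y,\eta)\in K$ and $t\le b$. Thus \eqref{onE} and Theorem \ref{steiner} give
\[
\int_K\Psi\,d\Hn\ge0,\qquad
\Psi(y,\eta):=\int_0^b\big(e^{\phi+t\phi'}-\mu e^\phi\big)J\,dt .
\]
This holds for every compact $K\subset\{\bar\rho\ge\ell\}$. Since $\N$ is $\sigma$-finite, every measurable subset of positive measure contains a compact set of positive measure. Hence $\Psi\ge0$ almost everywhere on $\{\bar\rho\ge\ell\}$. Letting $\ell$ decrease to $b$ along a sequence, we get $\Psi\ge0$ almost everywhere on $\{\bar\rho>b\}$.

Apply this to all rational $b$ and all polynomials $\phi$ with rational coefficients. It follows that, on almost every ray, condition (ii) of Lemma \ref{equiv} holds with $e^{-\alpha}=\mu$. Hence $\alpha(\Omega)\le-\log\mu$.
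\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $f\in C_0^\infty(\Omega)$. For $(y,\eta)\in\N$, the function $t\mapsto f(y+t\eta)$ vanishes near $t=0$, and its derivative is bounded in absolute value by $|\nabla f(y+t\eta)|$. By Theorem \ref{steiner}, if \eqref{hardyray} holds on almost every ray with the same $p$ and $\alpha$, then
\[
\mu_p(\Omega)\ge(1-\alpha/p)^p .
\]

Let $\alpha'>\alpha(\Omega)$. Proposition \ref{finitep}(2), with $\alpha=\alpha(\Omega)$, gives $\mu_p(\Omega)\ge(1-\alpha'/p)^p$ for all large $p$. Let $p\to\infty$ and then $\alpha'\to\alpha(\Omega)$. Together with Lemma \ref{stepA} and Proposition \ref{stepB}, this yields
\[
e^{-\alpha(\Omega)}\le\liminf_{p\to\infty}\mu_p(\Omega)\le\limsup_{p\to\infty}\mu_p(\Omega)
\le\mu_\infty(\Omega)\le e^{-\alpha(\Omega)} .
\]
This proves \eqref{limitformula}. It also shows that $e^{-\alpha(\Omega)}$ is the best constant in \eqref{PK}.

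Now let $k=1$ or $k\ge2$. If $\alpha(\Omega)\le k$, then Proposition \ref{finitep}(1) gives \eqref{codim} for every $p>k$. Conversely, if \eqref{codim} holds along a sequence $p_j\to\infty$, then \eqref{limitformula} gives $e^{-\alpha(\Omega)}\ge e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the last paragraph with $k=1$, each of (a) and (b) is equivalent to $\alpha(\Omega)\le1$. By \eqref{bounds}, this means that $\alpha(\kappa,\bar\rho)=1$ almost everywhere. By Lemma \ref{lifespan}, this is condition (c).
\end{proof}

\section{Conditions on the mean curvature}\label{curvature}

We use two simple properties of \eqref{super}. A supersolution remains a supersolution when $\beta$ is decreased. Also, $T(c\kappa)=T(\kappa)/c$ for $c>0$.

\begin{proof}[Proof of Corollary \ref{meancurv}]
The number $\tau_n$ corresponds to $\beta=\beta_n(t):=t/(1+t/n)$. Since $\beta_n\le\beta_{n+1}$, Lemma \ref{lifespan} gives $\tau_{n+1}\le\tau_n$.

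To see that $\tau_n\ge1$, take $w=1-t$ on $(0,1)$. Since $\beta_n\le t$,
\[
\frac{t(Jw)'}J=-t+\beta_n(1-t)\le-t^2\le-\sum_{j\ge2}\frac{t^j}{j(j-1)}=-G(w).
\]
This is \eqref{superw} with $\alpha=1$.

To see that $\tau_1<3$, suppose that \eqref{superw} with $\alpha=1$ and $J=1+t$ has a solution $0<w\le1$ on $(0,3)$. Then $Jw$ is nonincreasing, so $w\le1/(1+t)$. As $G$ is decreasing on $(0,1)$,
\[
(Jw)'\le-\frac{1+t}{t}\,G\Big(\frac1{1+t}\Big)=-1+\frac{\log(1+t)}t<-1+\frac1{\sqrt{1+t}} .
\]
The integral of the right side over $(0,3)$ is $-1$. So $Jw$ becomes negative before $t=3$, a contradiction.

Next assume \eqref{Hcond}. Then almost every ray has finite curvatures. As in \cite{LLL}, the convexity of $s\mapsto s/(1-ts)$ gives
\[
\sum_{i=1}^n\frac{\kappa_i}{1-t\kappa_i}\ge\frac{nH}{n-tH},\qquad 0<t<\bar\rho .
\]
Where $H\ge0$, it follows that $\beta\le0$, and $z=0$ is a $1$-supersolution. Where $H<0$, it follows that $\beta(t)\le\beta_n(|H|t)$. There is then a $1$-supersolution on $(0,\bar\rho)$, because $\bar\rho\le\tau_n/|H|$. Hence $\alpha(\Omega)=1$, and Theorem \ref{limit} gives \eqref{sharp} for all $p>1$. The optimality of $\tau_n$ is shown in Example~1 below.

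Finally, let $n=1$. For $-\infty<\kappa<0$ we have $T(\kappa)=\tau_1/|\kappa|$. Both (c) and \eqref{Hcond} hold where $\kappa\ge0$, and both fail where $\kappa=-\infty$. So the two conditions coincide.
\end{proof}

\begin{rema}
Suppose that all $\kappa_i$ are finite and non-positive, and that $H<0$. Then $\beta(t)\ge\beta_1(|H|t)$, and so
\[
\tau_n\le|H|\,T(\kappa)\le\tau_1 .
\]
On the concave part of the boundary, in every dimension, the condition $H\bar\rho\ge-1$ is therefore sufficient for {\rm(c)}, and the condition $H\bar\rho>-3$ is necessary.
\end{rema}

\section{Examples}\label{examples}

\noindent{\bf Example 1.} Let $\Omega=\{r<|x|<R\}$. The outer sphere has $H>0$. On the inner sphere, $\kappa_i=-1/r$ and $\bar\rho=(R-r)/2$. By Theorem \ref{main}, inequality \eqref{sharp} holds for every $p>1$ if and only if
\[
\frac Rr\le1+\frac{2\tau_n}n .
\]
This is exactly condition \eqref{Hcond}, so $\tau_n$ is optimal. In contrast, for $p=2$ and $n\ge2$ every shell satisfies \eqref{sharp}, see \cite{MMP}.

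\medskip
\noindent{\bf Example 2.} Let $\Omega\subset\R^3$ be the solid ring torus with minor radius $r$ and major radius $R>r$. It is weakly mean convex only when $R\ge2r$. We have $\bar\rho\equiv r$ and $H\ge\frac1r-\frac1{R-r}$. Since $\tau_2\ge1$, inequality \eqref{sharp} holds for every $p>1$ whenever $R\ge3r/2$.

On the other hand, \eqref{sharp} fails for all large $p$ when $R/r$ is close to $1$. To see this, normalize $R-r=1$ and let $r\to\infty$. On the inner equator, $\kappa=(1/r,-1)\to(0,-1)$. Since $\tau_1<3$, inequality \eqref{PKray} with $\alpha=1$ and $\kappa=(0,-1)$ fails for some $b<3$ and some $\phi$. By continuity, it fails on a band around the inner equator when $r$ is large.

\medskip
\noindent{\bf Example 3.} Suppose that $\R^{n+1}\setminus\Omega$ is a finite union of closed convex polyhedra, decomposed into relatively open faces. Almost every ray starts from a face of some codimension $j$, and then $J$ is a multiple of $t^{j-1}$. By \eqref{bounds}, $\alpha(\kappa,\bar\rho)=j$ on such a ray. So $\alpha(\Omega)$ is the largest codimension $k$ of a face which is nearest to a subset of $\Omega$ of positive measure. Therefore
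\[
\mu_p(\Omega)\ge(1-k/p)^p\quad\text{for all }p>k,\qquad \lim_{p\to\infty}\mu_p(\Omega)=e^{-k}.
\]
For a polygon, the limit is $e^{-1}$ in the convex case and $e^{-2}$ otherwise, whatever the size of the re-entrant angles.

\medskip
\noindent{\bf Example 4.} Let $\Omega$ be the complement of a properly embedded $C^2$ submanifold $M$ of codimension $k$, where $2\le k\le n$. On every ray, $k-1$ of the curvatures equal $-\infty$. The others form the vector $\kappa'$ of principal curvatures of $M$ in the direction $\eta$. From \eqref{super} we get $\alpha(\kappa,\ell)=k-1+\alpha(\kappa',\ell)$. Hence \eqref{codim} holds for every $p>k$ if and only if $\bar\rho\le T(\kappa')$ for almost every unit normal of $M$. This is the case when $M$ is minimal.

\medskip
\noindent{\bf Example 5.} Let $\Omega\subset\R^2$ be an infinite sector with opening angle in $(\pi,2\pi)$. Whatever the angle, $(\kappa,\bar\rho)$ takes almost everywhere just two values: $(0,\infty)$ on the sides and $(-\infty,\infty)$ at the vertex. However, $\mu_2(\Omega)=1/4$ for angles up to a critical value, approximately $1.546\pi$, and $\mu_2(\Omega)<1/4$ beyond it, see \cite{D,BT}. So the validity of \eqref{sharp} for the single exponent $p=2$ is not determined by the values of $(\kappa,\bar\rho)$. By Theorem \ref{main}, each of these sectors fails \eqref{sharp} for all large $p$.

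\begin{thebibliography}{99}

\bibitem{Av1} Avkhadiev, F.G. \emph{Hardy type inequalities in higher dimensions with explicit estimate of constants.} Lobachevskii J. Math. 21 (2006), 3--31.

\bibitem{Av2} Avkhadiev, F.G. \emph{A geometric description of domains whose Hardy constant is equal to $1/4$.} Izv. Math. 78 (2014), 855--876.

\bibitem{Av3} Avkhadiev, F.G. \emph{Hardy type $L_p$-inequalities in $r$-close-to-convex domains.} Russian Math. 59 (2015), 71--74.

\bibitem{B} Barbatis, G. \emph{The Hardy constant: a review.} arXiv:2311.08017.

\bibitem{BFT} Barbatis, G.; Filippas, S.; Tertikas, A. \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants.} Trans. Amer. Math. Soc. 356 (2004), 2169--2196.

\bibitem{BT} Barbatis, G.; Tertikas, A. \emph{On the Hardy constant of non-convex planar domains: the case of the quadrilateral.} J. Funct. Anal. 266 (2014), 3701--3725.

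\bibitem{Be} Beesack, P.R. \emph{Hardy's inequality and its extensions.} Pacific J. Math. 11 (1961), 39--61.

\bibitem{D} Davies, E.B. \emph{The Hardy constant.} Quart. J. Math. Oxford Ser. (2) 46 (1995), 417--431.

\bibitem{F} Federer, H. \emph{Curvature measures.} Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem{G} Gkikas, K.T. \emph{Hardy--Sobolev inequalities in unbounded domains and heat kernel estimates.} J. Funct. Anal. 264 (2013), 837--893.

\bibitem{HLP} Hardy, G.H.; Littlewood, J.E.; P\'olya, G. \emph{Inequalities.} Second edition. Cambridge University Press, 1952.

\bibitem{HLW} Hug, D.; Last, G.; Weil, W. \emph{A local Steiner-type formula for general closed sets and applications.} Math. Z. 246 (2004), 237--272.

\bibitem{HS} Hug, D.; Santilli, M. \emph{Curvature measures and soap bubbles beyond convexity.} Adv. Math. 411 (2022), 108802.

\bibitem{L} Lewis, J.L. \emph{Uniformly fat sets.} Trans. Amer. Math. Soc. 308 (1988), 177--196.

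\bibitem{LLL} Lewis, R.T.; Li, J.; Li, Y.Y. \emph{A geometric characterization of a sharp Hardy inequality.} J. Funct. Anal. 262 (2012), 3159--3185.

\bibitem{MMP} Marcus, M.; Mizel, V.J.; Pinchover, Y. \emph{On the best constant for Hardy's inequality in $\R^n$.} Trans. Amer. Math. Soc. 350 (1998), 3237--3255.

\bibitem{MS} Matskewich, T.; Sobolevskii, P.E. \emph{The best possible constant in generalized Hardy's inequality for convex domain in $\R^n$.} Nonlinear Anal. 28 (1997), 1601--1610.

\bibitem{P} Psaradakis, G. \emph{$L^1$ Hardy inequalities with weights.} J. Geom. Anal. 23 (2013), 1703--1728.

\end{thebibliography}
\end{document}
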